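# A Schoenflies theorem for every modulus of continuity, with a sharp Hölder constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every embedding of the circle in the plane extends to a homeomorphism of the whole plane with the same concave modulus of continuity, up to a small explicit constant. The extension is a smooth diffeomorphism in the open disc. For $\alpha$-Hölder maps, $0<\alpha\le1$, the optimal constant is exactly $(\pi/2)^\alpha$ when the target carries the maximum norm. For the Euclidean norm it lies between $(\pi/2)^\alpha$ and $\sqrt2\,(\pi/2)^\alpha$.

## 1. Introduction

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm on $\mathbb R^2$.

### Previous results

Hencl and Koski [4] proved that, for $0<\alpha<1$, every $\alpha$-Hölder embedding $\varphi:\mathbb T\to\mathbb R^2$ extends to an $\alpha$-Hölder embedding of $\overline{\mathbb D}$. Their constant is not explicit.

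Kovalev [8, 9] proved that an $L$-Lipschitz embedding of $\mathbb T$ extends to a homeomorphism of $\mathbb R^2$ which is $2\cdot10^{14}L$-Lipschitz on $\overline{\mathbb D}$ and $10^{28}L$-Lipschitz on $\mathbb R^2$. His theorem also controls the inverse when $\varphi$ is bi-Lipschitz. He showed that the factor in front of $L$ must be at least $\sqrt2$, and asked whether single-digit factors are possible.

More recent work [6, 7] characterizes the embeddings with Sobolev homeomorphic extensions. I know of no earlier result for general moduli of continuity, for $\alpha<1$ outside the disc, or with an optimal numerical constant.

### New results

A *modulus* is a continuous, concave, unbounded function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. A map $f$ from a metric space to $\mathbb R$ or $\mathbb R^2$ *has modulus* $\omega$ if $\|f(x)-f(y)\|\le\omega(d(x,y))$ for all $x,y$. Every continuous map on $\mathbb T$ has some modulus.

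**Theorem 1.** *Let $\varphi:\mathbb T\to\mathbb R^2$ be an embedding with modulus $\omega$ for the arc-length distance, and let $\varepsilon>0$. Then $\varphi$ extends to a homeomorphism $H$ of $\mathbb R^2$ such that $H|_{\mathbb D}$ is a $C^\infty$ diffeomorphism onto its image and*
$$\|H(z)-H(w)\|\le(1+\varepsilon)\,\omega\!\left(\tfrac\pi2|z-w|\right)\qquad(z,w\in\mathbb R^2).$$

Let $[\,\cdot\,]_\alpha$ denote the Hölder seminorm, with Euclidean distance in the source. Let $E_\alpha$ be the infimum of all $E$ such that every $\alpha$-Hölder embedding $\varphi$ of $\mathbb T$ extends to a homeomorphism $H$ of $\mathbb R^2$ with $[H]_\alpha\le E[\varphi]_\alpha$.

**Theorem 2.** *Let $0<\alpha\le1$. For the maximum norm in the target,*
$$E_\alpha=(\pi/2)^\alpha.$$
*For the Euclidean norm in the target,*
$$(\pi/2)^\alpha\le E_\alpha\le\sqrt2\,(\pi/2)^\alpha<2.23.$$
*The same holds if one asks only for an embedding of $\overline{\mathbb D}$.*

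This strengthens [4] in four ways:

- The modulus is arbitrary.
- The extension is defined on the whole plane.
- It is a diffeomorphism in $\mathbb D$.
- The constant is explicit, and optimal for the maximum norm.

For Euclidean Lipschitz maps, Kovalev's range $[\sqrt2,10^{28}]$ shrinks to $[\pi/2,\pi/\sqrt2]$. This gives his single-digit factor when no bound on the inverse is required. We do not determine the exact Euclidean constant, and we do not estimate $H^{-1}$.

### Method and credits

We replace each horizontal chord of the Jordan domain by the hyperbolic geodesic with the corresponding endpoints. These geodesics become the level sets of the second coordinate of an extension. Vertical chords give the first coordinate. In the hemisphere model this loses nothing in the modulus. We then perturb the two coordinates in turn to obtain a diffeomorphism.

Geodesic laminations are due to Thurston, and were used for topological extension problems in [5]. The hemisphere appears as a domain for sharp, non-injective Lipschitz extensions in Creutz [2]. Section 4 adapts the classical smoothing of Lyapunov functions [10] and Friedrichs' commutator estimate [3]. The last step of Section 5 is modelled on Kneser's proof of the Radó–Kneser–Choquet theorem.

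We use the Schoenflies theorem and standard facts about crosscuts and degree. We also use that a modulus is strictly increasing and subadditive, that $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$, and that $t\le C\omega(t)$ on bounded intervals.

## 2. An extension with no loss

Let $S$ be the closed upper unit hemisphere, with spherical distance $d$. We identify $S$ with $\overline{\mathbb D}$ by vertical projection. Segments and convex hulls refer to $\overline{\mathbb D}$, while moduli refer to $d$. On $\mathbb T$, the distance $d$ is arc length.

Call an embedding $\varphi=(\varphi_1,\varphi_2)$ *generic* if, for $j=1,2$, the function $\varphi_j$ takes distinct values at distinct local extremum points.

**Lemma 3.** *Almost every rotation of an embedding $\varphi$ is generic.*

*Proof.* Put $e_\theta=(\cos\theta,\sin\theta)$. Consider the countably many Lipschitz functions
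$$M(\theta)=\max_I\varphi\cdot e_\theta\quad\text{and}\quad M(\theta)=\min_I\varphi\cdot e_\theta,$$
where $I$ is a closed arc with endpoints in a fixed countable dense set. For almost every $\theta$, all of them are differentiable at $\theta$, and any two that agree at $\theta$ have the same derivative there.

Fix such a $\theta$. If $M(\theta)$ is attained at $a\in I$, then $\theta'\mapsto M(\theta')-\varphi(a)\cdot e_{\theta'}$ has an extremum at $\theta$. Hence
$$\varphi(a)=M(\theta)e_\theta+M'(\theta)e_{\theta+\pi/2}.$$
So two local extremum points of $\varphi\cdot e_\theta$ with the same value have the same image, and therefore coincide. ∎

Until the end of Section 3, $\varphi$ is generic, is positively oriented, and has modulus $\omega$. Let $K$ be the closed Jordan domain bounded by $\varphi(\mathbb T)$.

A *horizontal fibre* is a component of the intersection of $K$ with a horizontal line. *Vertical fibres* are defined likewise. A fibre $V$ is a point of $\partial K$ or a segment with endpoints on $\partial K$. Its *hull* is
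$$\widehat V=\operatorname{conv}\varphi^{-1}(V)\subset\overline{\mathbb D}.$$

**Lemma 4.**

(a) *Each hull is a point, a chord or a triangle.*

(b) *If $V,V'$ are disjoint fibres, of either kind, then $\varphi^{-1}(V)$ and $\varphi^{-1}(V')$ lie in disjoint closed arcs. In particular $\widehat V\cap\widehat{V'}=\emptyset$.*

(c) *Every sequence of horizontal fibres $V_n$ has a subsequence converging in the Hausdorff metric to a subset of a horizontal fibre $V$, with $\varphi^{-1}(V_n)$ converging to a subset of $\varphi^{-1}(V)$.*

(d) *The hulls of the horizontal fibres partition $\overline{\mathbb D}$. So do the hulls of the vertical fibres.*

*Proof.* (a) Let $V$ be horizontal, and let $B\in\partial K$ be a relative interior point of $V$. Take a disc centred at $B$ whose horizontal diameter lies in $V$. By the Schoenflies theorem, it contains an open neighbourhood $U$ of $B$ with $U\setminus K$ connected.

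The set $U\setminus K$ lies on one side of the diameter, and its closure contains $U\cap\partial K$. So $\varphi^{-1}(B)$ is a local extremum point of $\varphi_2$. By genericity, $V$ contains at most one such $B$. Vertical fibres are treated in the same way.

(b) Two disjoint arcs in the topological disc $K$ cannot join two interlacing pairs of boundary points.

(c) A limit of horizontal segments in $K$ is a horizontal segment or a point in $K$. The rest follows from compactness and the continuity of $\varphi$.

(d) The hulls are disjoint by (b), and they cover $\mathbb T$. Suppose that $z\in\mathbb D$ lies in no horizontal hull. Let $G:\overline{\mathbb D}\to K$ be any homeomorphic extension of $\varphi$, and let $V_x$ be the horizontal fibre through $G(x)$.

For each $x$ there is a vector $\nu$ with $\nu\cdot(y-z)>0$ for all $y\in\widehat{V_x}$. By (c), the same vector works for all points near $x$. A partition of unity gives a continuous field $\nu(x)$ on $\overline{\mathbb D}$ with this property. In particular $\nu$ has no zero.

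For $x\in\mathbb T$ we have $x\in\widehat{V_x}$, so $\nu(x)\cdot(x-z)>0$. Thus $\nu|_{\mathbb T}$ has winding number one, a contradiction. The vertical case is identical. ∎

Define $h_2$ on each horizontal hull $\widehat V$ to be the ordinate of $V$. Define $h_1$ on each vertical hull $\widehat W$ to be the abscissa of $W$. Then $(h_1,h_2)=\varphi$ on $\mathbb T$.

**Lemma 5.** *Each $h_j$ has modulus $\omega$ on $S$. Moreover, for $z\in S$ and $t\in\mathbb T$ there is $a\in\mathbb T$ with*
$$h_j(z)=\varphi_j(a),\qquad d(a,t)\le d(z,t).\tag{1}$$

*Proof.* Let $z\in\widehat V$ and $w\in\widehat{V'}$, where $V\ne V'$ are fibres of the kind defining $h_j$. Take the arcs $I,I'$ from Lemma 4(b). Shrink them so that their endpoints lie in $\varphi^{-1}(V)$ and $\varphi^{-1}(V')$ respectively. Let $m,m'$ be their midpoints and $2r,2r'\ge0$ their lengths.

The set $\operatorname{conv}I=\{x\in\overline{\mathbb D}:x\cdot m\ge\cos r\}$ is exactly the $d$-ball of radius $r$ about $m$. The same holds for $I'$. Therefore
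$$d(z,w)\ge d(m,m')-r-r'=d(I,I')=d(a,b)$$
for some endpoints $a$ of $I$ and $b$ of $I'$. It follows that
$$|h_j(z)-h_j(w)|=|\varphi_j(a)-\varphi_j(b)|\le\omega(d(z,w)).$$

For (1), take $a=t$ if $t\in\widehat V$. Otherwise repeat the argument with $I'=\{t\}$. ∎

## 3. A vector field along the hulls

From now on, "hull" means horizontal hull unless stated otherwise. A *leaf* is an open chord whose closure is a hull or a side of a triangular hull. Distinct leaves are disjoint. Orient each leaf towards the endpoint where $\varphi_1$ is larger.

Label the vertices $a,b,c$ of a triangular hull so that $\varphi_1(a)<\varphi_1(b)<\varphi_1(c)$. We call $(a,c)$ its *base*.

**Lemma 6.**

(a) *The function $h_1$ is monotone on every segment contained in a hull $\widehat V$. Its minimum and maximum on $\widehat V$ are attained at the preimages of the left and right endpoints of $V$.*

(b) *Each point $z$ of a leaf has a neighbourhood in which $h_2\ge h_2(z)$ to the left of the oriented leaf and $h_2\le h_2(z)$ to its right.*

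*Proof.* (a) If a vertical hull $\widehat W$ meets $\widehat V$, then $W$ meets $V$, by Lemma 4(b). This gives the claim about extrema.

Two vertical fibres that meet $V$ and have the same abscissa coincide. So every level set of $h_1|_{\widehat V}$ has the form $\widehat V\cap\widehat W$ and is convex. A continuous function on a segment with connected level sets is monotone.

(b) Let $z$ lie on the leaf $\ell=(p,q)\subset\widehat V$. Suppose that $z_n\to z$ from the left, with $h_2(z_n)<h_2(z)$. Let $z_n\in\widehat{V_n}$. Then $V_n\ne V$, so $\widehat{V_n}$ lies strictly to the left of $\ell$.

Pass to a subsequence as in Lemma 4(c). The limit of $\varphi^{-1}(V_n)$ has $z$ in its convex hull. So it lies in $\varphi^{-1}(V)$ and contains $p$ and $q$. Hence every point of $[\varphi(p),\varphi(q)]$ is a limit of points of $V_n$.

If $\ell$ is the base of a triangle, the triangle lies to its right, because $z_n\notin\widehat V$. Then $\widehat{V_n}$ also lies to the left of the other two sides. In this case replace $\ell$ by one of those sides.

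Now $(\varphi(p),\varphi(q))$ is a crosscut of $\operatorname{int}K$, and removing its closure splits $K$ into two parts. Since $\varphi$ is positively oriented, the part immediately above the crosscut contains the image of the open arc to the left of $\ell$. The connected set $V_n$ therefore lies in this part.

But $V_n$ contains points tending to the midpoint of the crosscut. So $h_2(z_n)>h_2(z)$ for large $n$, a contradiction. The right side is symmetric. ∎

A *trajectory* of a vector field means a maximal integral curve in $\mathbb D$.

**Lemma 7.** *There is a nowhere vanishing, locally Lipschitz vector field $X$ on $\mathbb D$ which equals the unit tangent on every leaf, and such that $h_1$ is nondecreasing and nonconstant on every trajectory.*

*Proof.* The union $\Lambda$ of the leaves is closed in $\mathbb D$, since its complement is the union of the open triangles. On $\Lambda$, let $X$ be the Euclidean unit tangent.

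On a triangle $\Delta=abc$ with barycentric coordinates $\lambda_a,\lambda_b,\lambda_c$, put
$$X=\mu e_a+(1-\mu)e_c,\qquad e_a=\frac{z-a}{|z-a|},\quad e_c=\frac{c-z}{|c-z|},\quad\mu=\frac{\lambda_a}{\lambda_a+\lambda_c}.$$
This agrees with the unit tangent on all three sides.

*Lipschitz bound.* Fix $Q=\{|z|\le r\}$ with $r<1$. Constants may depend on $r$ and $\varphi$.

Suppose that points on leaves $(p_n,q_n)$ converge to a point of the leaf $(p,q)$. Lemma 4(c) gives $\{p_n,q_n\}\to\{p,q\}$. The order is preserved, because $\varphi_1(p)<\varphi_1(q)$. So $X$ is uniformly continuous on $\Lambda\cap Q$.

The lines of two distinct leaves through $z,w\in Q$ do not meet in $\mathbb D$. Hence the sine of the angle between them is at most $|z-w|/(1-r)$. Together with uniform continuity, this shows that $X$ is Lipschitz on $\Lambda\cap Q$.

Now let $\Delta=\widehat V$ meet $Q$, so that $\operatorname{diam}\Delta\ge1-r$. Since $\operatorname{diam}V=|\varphi(a)-\varphi(c)|$, the uniform continuity of $\varphi^{-1}$ and of $\varphi$ gives $|a-c|\ge1/C$. Put $s=\min(|a-b|,|b-c|)$. The circumradius is $1$, so
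$$\operatorname{area}\Delta=\tfrac14|a-b|\,|b-c|\,|a-c|\ge s/C.$$
Thus $|\nabla\lambda_a|,|\nabla\lambda_c|\le C/s$. On $\Delta\cap Q$ we have $\lambda_a+\lambda_c\ge|z-b|/2\ge(1-r)/2$, and so $|\nabla\mu|\le C/s$.

Every point of $\Delta$ is within distance $s$ of $[a,c]$. Hence on $\Delta\cap Q$ both $e_a$ and $e_c$ differ from $(c-a)/|c-a|$ by at most $2s/(1-r)$. Therefore
$$|DX|\le|\nabla\mu|\,|e_a-e_c|+|De_a|+|De_c|\le C\quad\text{on }\Delta\cap Q,$$
uniformly in $\Delta$. Splitting a segment in $Q$ at its first and last points in $\Lambda$ shows that $X$ is Lipschitz on $Q$.

*Trajectories.* Each leaf is a trajectory, and Lemma 6(a) applies to it. By uniqueness, every other trajectory stays in one open triangle.

In that triangle both $e_a$ and $e_c$ strictly decrease $\lambda_a$ and strictly increase $\lambda_c$. Hence $X\ne0$, and each trajectory has a limit at both ends. These limits cannot lie in $\mathbb D$, so they are vertices. By the monotonicity of $\lambda_a$ and $\lambda_c$, the trajectory runs from $a$ to $c$. In particular $h_1$ is not constant on it.

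By Lemma 6(a), $h_1$ is nondecreasing along the smooth fields $e_a$ and $e_c$ in the open triangle. Equivalently, its distributional derivatives along these fields are nonnegative. The same is then true along their smooth convex combination $X$. ∎

## 4. Smoothing with control of the modulus

**Lemma 8.** *Let $X$ be any nowhere vanishing, locally Lipschitz vector field on $\mathbb D$. Let $f:S\to\mathbb R$ have modulus $\omega$ and be nondecreasing and nonconstant on every trajectory. For every $\eta>0$ there is $g:S\to\mathbb R$, smooth in $\mathbb D$ and with modulus $(1+\eta)\omega$, such that*
$$Xg>0\ \text{ in }\mathbb D,\qquad|g-f|\le\eta\,d(\cdot,\mathbb T).$$

*Proof.* In this proof only, we use stereographic coordinates. Then $S$ is again the closed unit disc, now with length element $2|dz|/(1+|z|^2)$. The coordinate change is a diffeomorphism in the interior, so the hypotheses persist. Let $\Phi_t$ be the local flow of $X$, and fix a small $\eta'>0$.

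**Step 1: strict increase.** Say that a function $F$ has *positive rate* near $z_0$ if there is $c>0$ such that $F(\Phi_tz)-F(z)\ge ct$ for all $(z,t)$ near $(z_0,0)$ with $t\ge0$.

Fix $z_0\in\mathbb D$. Choose $t_0<0<t_1$ and numbers $c_0,c_1$ with
$$f(\Phi_{t_0}z_0)<c_0<c_1<f(\Phi_{t_1}z_0).$$
The trajectory of $z_0$ is not periodic, since $f$ is monotone and nonconstant on it.

Let $\sigma$ be a short segment transverse to $X$, with $\sigma(0)=z_0$. For small $s_0$, the map $(t,s)\mapsto\Phi_t(\sigma(s))$ is a bi-Lipschitz homeomorphism of $[t_0,t_1]\times[-s_0,s_0]$ onto a set $B\subset\mathbb D$. This is the usual flow box, valid for Lipschitz fields (see [1]). Shrinking $s_0$, we may assume that $f<c_0$ on the side $t=t_0$ and $f>c_1$ on the side $t=t_1$.

Let $A$ be the affine function with $A(t_i)=c_i$. Put $\kappa(y)=\min(c_1,\max(c_0,y))$ and $\chi(s)=1-|s|/s_0$. Define
$$p=\chi(s)\big(A(t)-\kappa(f)\big)\ \text{ on }B,\qquad p=0\ \text{ elsewhere}.$$
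Since $p$ vanishes on $\partial B$, it has modulus $C\omega$ for some $C$.

The function $y\mapsto y-\chi(s)\kappa(y)$ is nondecreasing. So $f+p$ is nondecreasing on every trajectory, and the term $\chi(s)A(t)$ gives it positive rate near $z_0$.

Choose countably many such $p_k$ so that the corresponding neighbourhoods cover $\mathbb D$. For sufficiently small $\varepsilon_k>0$, put
$$F=f+\sum_k\varepsilon_kp_k=\Big(1-\sum_k\varepsilon_k\Big)f+\sum_k\varepsilon_k(f+p_k).$$
Then $F$ has positive rate near every point, has modulus $(1+\eta')\omega$, and satisfies $|F-f|\le\eta'd(\cdot,\mathbb T)$.

**Step 2: convolution.** Extend $F$ to the sphere by reflection in the equator. This keeps its modulus. Let $k_\delta$ be a standard planar mollifier supported in $\{|y|\le\delta\}$, and put $F_\delta=F*k_\delta$.

Since $|\nabla\log(1+|z|^2)|\le1$, translation by $y$ is $e^{|y|}$-Lipschitz in the spherical metric. Hence $F_\delta$ has modulus $e^\delta(1+\eta')\omega$.

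We claim that for each compact $Q\subset\mathbb D$ there is $c>0$ with
$$XF_\delta\ge c\ \text{ on }Q\quad\text{for all small }\delta.\tag{2}$$
By compactness, for $x$ near $Q$ and small $t\ge0$ we have $F(\Phi_tx)-F(x)\ge2ct$. Also $\Phi_t-\mathrm{id}$ is $Ct$-Lipschitz there, so the Jacobian $J_t$ of $\Phi_t$ is $1+O(t)$ almost everywhere.

Fix $z\in Q$, and subtract a constant so that $F(z)=0$. A change of variables gives
$$F_\delta(\Phi_tz)=\int F(\Phi_tx)\,k_\delta(\Phi_tz-\Phi_tx)\,J_t(x)\,dx.$$
The kernel $k_\delta(\Phi_tz-\Phi_tx)J_t(x)$ vanishes for $|x-z|>2\delta$, and it differs from $k_\delta(z-x)$ by at most $Ct\delta^{-2}$. So, for $t$ small compared with $\delta$,
$$F_\delta(\Phi_tz)-F_\delta(z)\ge2ct-Ct\sup_{|x-z|\le3\delta}|F(x)|.$$
Divide by $t$ and let $t\to0$. The uniform continuity of $F$ gives (2).

**Step 3: patching.** Let $(\chi_i)_{i\ge1}$ be a smooth, locally finite partition of unity on $\mathbb D$ with compact supports. Let $c_i$ be the constant in (2) for $\operatorname{supp}\chi_i$. Put $m=\sum c_i\chi_i$, a positive continuous function.

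Choose $F_i=F_{\delta_i}$, with $\delta_i<\eta'$ so small that
$$\operatorname{Lip}_d(\chi_i)\,\sup_S|F_i-F|\le2^{-i}\eta'$$
and, on $\operatorname{supp}\chi_i$,
$$XF_i\ge c_i,\qquad|X\chi_i|\,|F_i-F|\le2^{-i-1}m,\qquad|F_i-F|\le\eta'd(\cdot,\mathbb T).$$

Set $g=\sum\chi_iF_i$ in $\mathbb D$ and $g=f$ on $\mathbb T$. Then $|g-f|\le2\eta'd(\cdot,\mathbb T)$, so $g$ is continuous on $S$. Moreover,
$$Xg=\sum\chi_i\,XF_i+\sum(X\chi_i)(F_i-F)\ge m/2>0.$$
Finally, for $z,w\in\mathbb D$,
$$g(z)-g(w)=\sum\chi_i(z)\big(F_i(z)-F_i(w)\big)+\sum\big(\chi_i(z)-\chi_i(w)\big)\big(F_i(w)-F(w)\big).$$
This is at most $e^{\eta'}(1+\eta')\omega(d(z,w))+\eta'd(z,w)$ in absolute value. Taking $\eta'$ small finishes the proof. ∎

## 5. Homeomorphic extension to hemispheres

**Proposition 9.** *Let $\varphi$ be a generic embedding with modulus $\omega$, and let $\eta>0$. Then $\varphi$ extends to a homeomorphism $H:S\to K$ which has modulus $(1+\eta)\omega$ and is a smooth diffeomorphism in the interior. Moreover, for $j\in\{1,2\}$, $z\in S$ and $t\in\mathbb T$, there is $a\in\mathbb T$ with*
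$$d(a,t)\le d(z,t),\qquad|H_j(z)-\varphi_j(a)|\le\eta\,d(z,t).\tag{3}$$

*Proof.* After reflecting $S$ if necessary, $\varphi$ is positively oriented. Apply Lemma 8 to $h_1$ and the field $X$ of Lemma 7. We obtain a function $u$ with $X\cdot\nabla u>0$ in $\mathbb D$ and $u=\varphi_1$ on $\mathbb T$.

The field $Y=(-u_y,u_x)$ is smooth, and $\det(X,Y)=X\cdot\nabla u>0$. So $Y$ has no zero, and its trajectories cross leaves from right to left. The function $h_2$ is constant on each triangle. Together with Lemma 6(b), this shows that $h_2$ is nondecreasing on every trajectory of $Y$.

Suppose that $h_2$ is constant on a trajectory $\gamma$ of $Y$. This trajectory is a component of a level set of the submersion $u$. So it is a closed curve or a properly embedded line in $\mathbb D$.

In the second case, at every accumulation point $a\in\mathbb T$ of $\gamma$, the value $\varphi(a)$ equals the constant value of $(u,h_2)$ on $\gamma$. Since $\varphi$ is injective, both ends of $\gamma$ tend to the same point.

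In either case $\overline\gamma$ is a Jordan curve on which $u$ is constant. Then $u$ has a critical point inside it, a contradiction.

We may therefore apply Lemma 8 to $h_2$ and $Y$, obtaining a function $v$. Put $H=(u,v)$. It extends $\varphi$, has modulus $(1+\eta)\omega$, and satisfies (3) by (1). In $\mathbb D$,
$$\det DH=Yv>0.$$

Thus the number of preimages of a point $y\notin\partial K$ equals the winding number of $\varphi$ about $y$. This is one for $y\in\operatorname{int}K$ and zero for $y\notin K$. The set $H(\mathbb D)$ is open and contained in $K$, so it misses $\partial K$. Hence $H$ is a continuous bijection of $S$ onto $K$, and a diffeomorphism in the interior. ∎

Hölder constants usually increase when maps are glued. Property (3) prevents this.

Let $\Gamma$ be a finite connected metric graph, with path distance $d_\Gamma$, which is a union of simple cycles $C_0,\dots,C_k$. Attach to each $C_i$ a round hemisphere $S_i$ whose equator has the same length, and call the resulting space $\Sigma$.

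A *chain* from $z$ to $w$ is a sequence $z=z_0,\dots,z_n=w$ in which consecutive points lie in a common hemisphere and $z_1,\dots,z_{n-1}\in\Gamma$. Its length is the sum of the corresponding spherical distances. Let $d_\Sigma$ be the infimum of the lengths of chains.

**Lemma 10.** *Let $\psi:\Gamma\to\mathbb R^2$ be an embedding with modulus $\omega$, and let $\varepsilon>0$. Then $\psi$ extends to a map $\Psi:\Sigma\to\mathbb R^2$ with modulus $(1+\varepsilon)\omega$. It maps each $S_i$ homeomorphically onto the closed Jordan domain bounded by $\psi(C_i)$, and diffeomorphically in the interior.*

*Proof.* A rotation through the angle $\theta$ has operator norm at most $1+|\theta|$ for $\|\cdot\|$. By Lemma 3, we may therefore assume, at an arbitrarily small cost, that every $\psi|_{C_i}$ is generic.

Define $\Psi$ on each $S_i$ by Proposition 9, rescaled. Consider a chain of length $L$ from $z$ to $w$. If $n=1$, then $\|\Psi(z)-\Psi(w)\|\le(1+\eta)\omega(L)$.

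If $n\ge2$, fix $j$ and apply (3) to $(z,z_1)$ and to $(w,z_{n-1})$. This gives points $a,b\in\Gamma$. The distance in $S_i$ between two points of $C_i$ is at least their distance in $\Gamma$. So $d_\Gamma(a,b)\le L$, and
$$|\Psi_j(z)-\Psi_j(w)|\le\omega(L)+\eta L.$$
Take the infimum over chains. Since $\Sigma$ is bounded, a small $\eta$ gives the claim. ∎

## 6. Proof of Theorem 1

**Step 1: a graph.** Choose two points of $\varphi(\mathbb T)$ at maximal Euclidean distance, and translate so that their midpoint is $0$. Fix a circle $\{|y|=R_0\}$ surrounding $K$. Join the two points to this circle by outward radial segments. These segments meet $K$ only at their initial points.

The preimages of the two points divide $\mathbb T$ into arcs $I_1,I_2$. Form a graph $\Gamma$ by attaching to $\mathbb T$ a *spoke* of length $L$ at each preimage, and joining the free ends of the spokes by two *outer edges* of length $L$.

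Extend $\varphi$ to an embedding $\psi$ of $\Gamma$. It maps the spokes to the radial segments and the outer edges to the two semicircles of $\{|y|=R_0\}$, all at constant speed.

For large $L$, the map $\psi$ has modulus $(1+\varepsilon)\omega$. To see this, choose $M$ with $\omega(M)\ge2R_0$, and take $L>M$. Pairs at distance at least $M$ satisfy the bound trivially. A shortest path of length $t<M$ meets $\mathbb T$ in at most one subpath. So the images of its endpoints differ by at most $\omega(t)+\pi R_0t/L$, which is at most $(1+\varepsilon)\omega(t)$ when $L$ is large.

Let $C_0=\mathbb T$. For $i=1,2$, let $C_i$ consist of $I_i$, both spokes and one outer edge. Assign the outer edges so that the three Jordan domains bounded by the curves $\psi(C_i)$ tile the disc $\{|y|\le R_0\}$. Lemma 10 gives a homeomorphism
$$\Psi:\Sigma\to\{|y|\le R_0\}$$
with modulus $(1+\varepsilon)^2\omega$.

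**Step 2: a $\frac\pi2$-Lipschitz homeomorphism $P:\{|z|\le R\}\to\Sigma$.** On $\overline{\mathbb D}$, define
$$P(re^{i\theta})=\Big(\sin\tfrac{\pi r}2\;e^{i\theta},\ \cos\tfrac{\pi r}2\Big)\in S_0\subset\mathbb R^3.$$
This map fixes $\mathbb T$ and is a smooth diffeomorphism in the interior. Its principal stretches are $\pi/2$ and $\sin(\pi r/2)/r\le\pi/2$.

For $i=1,2$ we construct a Lipschitz homeomorphism $G_i:I_i\times[0,1]\to S_i$ with these properties:

- It is the identity on $I_i\times\{0\}$.
- It maps the lateral sides onto the spokes, and the top onto the outer edge, at constant speed.
- For some $s_0>0$, the map $G_i(\cdot,s)$ is $\frac32$-Lipschitz whenever $s\le s_0$.

Write $I_i=[-l,l]$. On $S_i$ use coordinates $(x,y)$, where $x$ is arc length along the equator from the midpoint of $I_i$, and $y$ is the distance from the equator. The spherical metric is at most $dx^2+dy^2$. For $0\le s\le s_0$ put
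$$G_i(\theta,s)=\big(\theta(1+Ls/l),\ s(l-|\theta|)\big).$$
The curves $G_i(\cdot,s)$ are nested tents which sweep out a coordinate triangle injectively. Their speed is at most $1+Ls/l+s$, which is at most $3/2$ if $s_0$ is small.

The closure of the rest of $S_i$ is bounded by three smooth arcs meeting at angles in $(0,2\pi)$. So it is bi-Lipschitz equivalent to a closed disc, as is the rectangle $I_i\times[s_0,1]$. The prescribed map between their boundaries is a Lipschitz homeomorphism. Its radial extension in these disc coordinates completes $G_i$.

The maps $G_1,G_2$ agree on the lateral sides. They give a Lipschitz homeomorphism $G:\mathbb T\times[0,1]\to S_1\cup S_2$. Put
$$P(re^{i\theta})=G(e^{i\theta},s),\qquad s=\frac{r-1}{R-1},\quad1\le r\le R.$$
The radial speed of $P$ is at most $C/(R-1)$. Its tangential speed is at most $3/2$ where $s\le s_0$, and at most $C/(s_0(R-1))$ elsewhere. Here $C$ and $s_0$ do not depend on $R$.

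Since $3/2<\pi/2$, for large $R$ the map $P$ is locally $\frac\pi2$-Lipschitz on the annulus. By convexity it is $\frac\pi2$-Lipschitz on the whole disc $\{|z|\le R\}$.

Thus $H_0=\Psi\circ P$ is a homeomorphism of $\{|z|\le R\}$ onto $\{|y|\le R_0\}$. It extends $\varphi$, is a diffeomorphism on $\mathbb D$, and satisfies
$$\|H_0(z)-H_0(w)\|\le(1+\varepsilon)^2\,\omega\!\left(\tfrac\pi2|z-w|\right).$$

**Step 3: the rest of the plane.** For $\zeta\in\mathbb T$ we have $H_0(R\zeta)=R_0\beta(\zeta)$, where $\beta$ is a Lipschitz homeomorphism of $\mathbb T$. Let $\Pi$ be the nearest-point projection onto $\{|z|\le R\}$, which is $1$-Lipschitz. Put
$$q(z)=\omega(|z|-R)\,\beta(z/|z|)\ \text{ for }|z|\ge R,\qquad q(z)=0\ \text{ otherwise},$$
and define $H=H_0\circ\Pi+\eta q$ with $\eta>0$. Since $\omega$ is strictly increasing and unbounded, $H$ is a homeomorphism of $\mathbb R^2$.

Let $|w|\le|z|$ and $t=|z-w|$. If $|w|\le R$, then $|q(z)-q(w)|\le\omega(t)$. Otherwise, subadditivity and concavity give
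$$|q(z)-q(w)|\le\omega(t)+C\,\omega(|w|)\min(1,t/|w|)\le(1+C)\,\omega(t).$$
For small $\eta$, the map $H$ therefore satisfies the required estimate with $(1+\varepsilon)^3$ in place of $1+\varepsilon$. As $\varepsilon$ was arbitrary, Theorem 1 follows. ∎

## 7. Proof of Theorem 2

**Upper bounds.** Chords are shorter than arcs, so Theorem 1 applies with $\omega(t)=[\varphi]_\alpha t^\alpha$. For the Euclidean statement use $\|\cdot\|\le|\cdot|\le\sqrt2\,\|\cdot\|$.

**Lower bound.** We fold the circle onto a thin zigzag. The argument works for both norms. Let $N\ge2$ be an integer, $\delta=\pi/N$ and $\eta>0$. Define
$$f(t)=\delta^{\alpha-1}\operatorname{dist}(t,2\delta\mathbb Z),\qquad\varphi(e^{it})=\big(\eta\cos t,\ f(t)+\eta\sin t\big).$$
The function $f$ is even and $2\pi$-periodic. So $\varphi$ is an embedding, and it bounds
$$K=\{(\eta\cos t,\ f(t)+y):\ 0\le t\le\pi,\ |y|\le\eta\sin t\}.$$

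For $a=e^{is}$ and $b=e^{it}$ we have
$$|f(s)-f(t)|\le\min(d(a,b),\delta)^\alpha\le\kappa^\alpha|a-b|^\alpha,\qquad\kappa=\frac{\delta/2}{\sin(\delta/2)}.$$
Hence $[\varphi]_\alpha\le\kappa^\alpha+2\eta$.

Let $H$ be any embedding of $\overline{\mathbb D}$ extending $\varphi$. Its image is $K$. Along the diameter from $1$ to $-1$, the coordinate $H_1$ passes from $\eta$ to $-\eta$. So there are points $1=x_0>x_1>\dots>x_N\ge-1$ with $H_1(x_k)=\eta\cos k\delta$.

Since $H(x_k)\in K$, we have $|H_2(x_k)-f(k\delta)|\le\eta$. The values $f(k\delta)$ alternate between $0$ and $\delta^\alpha$. Therefore
$$|H_2(x_k)-H_2(x_{k-1})|\ge\delta^\alpha-2\eta\qquad(1\le k\le N).$$
For some $k$ we have $x_{k-1}-x_k\le2/N=2\delta/\pi$. It follows that
$$\frac{[H]_\alpha}{[\varphi]_\alpha}\ge\Big(\frac\pi2\Big)^\alpha\,\frac{1-2\eta\delta^{-\alpha}}{\kappa^\alpha+2\eta}.$$
Let $\eta\to0$ and then $N\to\infty$. The right side tends to $(\pi/2)^\alpha$. ∎
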